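\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Regulators modulo $p$ and Rogers' congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

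\begin{document}

\begin{abstract}
We express the regulator modulo $p$ of two Siegel units by modular symbols. This proves the weak form of a conjecture of Rogers for every elliptic curve over $\Q$, at ordinary and supersingular primes alike, and the conjecture itself for seven members of Boyd's family.
\end{abstract}

\maketitle

M. Rogers \cite{rogers} has recently found by experiment a congruence which predicts the rational numbers in Beilinson's conjecture on $L(E,2)$. Our purpose is to prove this congruence for Beilinson's element on an arbitrary elliptic curve over $\Q$, and to apply the result to Mahler measures.

Let $E/\Q$ be an elliptic curve of conductor $N$, with newform $f$ and N\'eron differential $\omega_E$. We identify a modular form $F$ of weight $2$ with $\omega_F=F\,\dd q/q$, where $q=e^{2\pi i\tau}$. Let $\gamma_E$ be the generator of $H_1(E(\C),\Z)^-$ such that $\int_{\gamma_E}\omega_E=i\Omega$ with $\Omega>0$. Put
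\begin{equation*}
[x]=\frac{1}{\Omega}\,\Im\int_{i\infty}^x\omega_f\in\Q \quad (x\in\Q), \qquad S_p(E)=\sum_{c=1}^{p-1}c^{-1}\Bigl[\frac cp\Bigr]\in\F_p.
\end{equation*}
The numbers $[c/p]$ are $p$-integral for all the primes $p$ that we consider.

For a positive integer $k\neq4$, let $E_k$ be the elliptic curve defined by $P_k=x+\frac1x+y+\frac1y+k$. Boyd \cite{boyd} conjectured that the Mahler measure of $P_k$ satisfies $m(P_k)=r_kL'(E_k,0)$ with $r_k\in\Q$. Rogers truncates the usual series for $m(P_k)$ by setting
\begin{equation*}
M_p(k)=\frac{k^{p-1}-1}{p}-\sum_{n=1}^{(p-1)/2}\binom{2n}{n}^2\frac{k^{-2n}}{2n}\in\F_p.
\end{equation*}
He conjectures \cite[Conj.~1]{rogers} that if $r_k$ is rational, then
\begin{equation}\label{eq rogers}
r_k\,S_p(E_k)\equiv e_k\,k\,M_p(k)\pmod p
\end{equation}
for every prime $p\geq5$ not dividing $Nk$, the denominator of $r_k$ being cleared if necessary. Here $e_k=\frac12$ if $k\leq3$ or $16\mid k$, and $e_k=1$ otherwise. All the congruences in \cite{rogers} are conjectural.

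\begin{thm}\label{thm rogers}
The congruence \eqref{eq rogers} holds for $k=1,2,3,5,8,12,16$ and every prime $p\geq5$ not dividing $Nk$.
\end{thm}

These are all the positive integers for which we know a published proof of Boyd's formula. The values of $r_k$ are respectively $1,1,2,6,4,2,11$ \cite{rz12,rz14,brunault,lsz}.

To treat a general curve, recall that the real regulator of a symbol $\{u,v\}$ is given by the $1$-form
\begin{equation*}
\eta(u,v)=\log|u|\darg v-\log|v|\darg u.
\end{equation*}
In \S\ref{sec reg} we attach to $\{u,v\}$ a differential form $\rho_p(u,v)$ in characteristic $p$, of which $M_p(k)$ is a special case.

\begin{thm}\label{thm weak}
For every elliptic curve $E/\Q$ there is an element $\xi_E\in K_2(E)\otimes\Q$, obtained by Beilinson's construction on $X_1(N)$, such that
\begin{equation*}
\frac1{2\pi}\int_{\gamma_E}\eta(\xi_E)=L'(E,0)\qquad\text{and}\qquad\rho_p(\xi_E)=S_p(E)\,\omega_E
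\end{equation*}
for all but finitely many primes $p$.
\end{thm}

Both theorems come from the next one, in which the two regulators of a pair of Siegel units $g_a,g_b$ are computed from the same modular forms $F_\gamma$. The definitions are given in \S\ref{sec siegel}. The cycle $\sigma_p$ represents $\sum_c c^{-1}\{\infty,c/p\}$ modulo $p$.

\begin{thm}\label{main thm}
Let $N\geq4$, and let $a,b$ be nonzero elements of $\Z/N\Z$. For every $\gamma\in H_1(Y_1(N)(\C),\Z)$, the form $F_\gamma\in M_2(\Gamma_1(N))$ belongs to $q\Z[[q]]$, and
\begin{equation}\label{eq real}
\int_\gamma\eta(g_a,g_b)=\pi L'(F_\gamma,0).
\end{equation}
For every prime $p\nmid6N$, we have
\begin{equation}\label{eq finite}
2\rho_p(g_a,g_b)=(F_{\sigma_p}+\mathcal{E})\,\frac{\dd q}{q},
\end{equation}
where $\mathcal E$ is a modular form modulo $p$ such that $T_\ell\mathcal E=(1+\ell)\mathcal E$ for all primes $\ell\equiv1\pmod{Np^2}$.
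\end{thm}

\begin{remark}
We do not prove \eqref{eq rogers} for general $k$. Theorem \ref{thm weak} reduces it, for almost all $p$, to the proportionality of $\{x,y\}$ and $\xi_{E_k}$ (Corollary \ref{cor all k}). This is the unproved rank statement that also lies behind Boyd's conjecture. We do not treat the refinement modulo $p^2$ proposed in \cite{rogers}.
\end{remark}

\begin{remark}
Formula \eqref{eq real} is a version of Beilinson's theorem \cite{beilinson}, close to those of Kato \cite{kato}, Zudilin \cite{zudilin} and Brunault \cite[Thm 1]{brunault}. We include a short proof because we need this exact shape. The new part of Theorem \ref{main thm} is \eqref{eq finite}. The closest earlier results are the formulas for $p$-adic regulators in terms of $p$-adic $L$-values, due to Coleman and de Shalit \cite{coleman-deshalit}, Brunault \cite{brunault-padic}, and Bertolini and Darmon \cite{bertolini-darmon}, together with Asakura's hypergeometric expression for the $p$-adic regulator in Boyd's family \cite{asakura}. Rogers explains how such formulas suggest \eqref{eq rogers} at ordinary primes, up to an undetermined constant, and leaves the supersingular case unexplained \cite[\S\S2.6--2.7]{rogers}. Our proof uses no $p$-adic $L$-function and does not separate the two cases.
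\end{remark}

To prove \eqref{eq finite}, we expand the regulator as a quadruple sum. The Cartier operator keeps the terms with $m_1j_1+m_2j_2\equiv0\pmod p$, and in these terms one may replace $m_2/j_1$ by $-m_1/j_2$. This is a finite counterpart of the change of variables of Rogers and Zudilin \cite{rz12}. The resulting sum counts the geodesics passing over the points $c/p$. That intersection numbers of this kind are Fourier coefficients of modular forms is known from the work of Kudla and Millson \cite{kudla-millson}, Merel \cite{merel}, and Borisov and Gunnells \cite{borisov-gunnells}. Theorems \ref{thm rogers} and \ref{thm weak} are deduced in Section \ref{sec applications}.

\section{The regulator modulo $p$}\label{sec reg}

Let $p$ be an odd prime and $W$ the ring of Witt vectors of $\overline{\F}_p$. We fix embeddings of $\overline\Q$ into $\C$ and $\overline\Q_p$.

Let $R$ be a flat $\Z/p^2\Z$-algebra such that $K=R/pR$ is a field with $[K:K^p]=p$. We need two examples: the ring $(\Z/p^2\Z)((q))$, and the reduction modulo $p^2$ of the local ring of a smooth curve over $\Z_{(p)}$ or $W$ at the generic point of its special fibre. Call $t\in R$ a \emph{coordinate} if $\dd t\neq0$ in $\Omega^1_K$. By the theory of Cohen rings, for each coordinate $t$ there is a unique lift of Frobenius $\phi:R\to R$ such that $\phi(t)=t^p$.

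The Cartier operator $C:\Omega^1_K\to\Omega^1_K$ is additive and satisfies $C(h^p\alpha)=hC(\alpha)$, $C(\dd h)=0$ and $C(\dlog h)=\dlog h$. Given any lift of Frobenius $\phi$, define a homomorphism $\lambda:R^\times\to K$ by
\begin{equation*}
\phi(u)=u^p(1-p\lambda(u)).
\end{equation*}

\begin{definition}
For $u,v\in R^\times$, we set
\begin{equation}\label{def rho}
\rho_p(u,v)=C\Bigl(\lambda(u)\bigl(\dlog v-\dd\lambda(v)\bigr)-\lambda(v)\dlog u\Bigr)\in\Omega^1_K.
\end{equation}
\end{definition}

The argument of $C$ is the reduction of the usual formula for the syntomic regulator of a symbol (see \cite{besser}). We check directly the properties that we need.

\begin{lem}\label{lem rho}
The form $\rho_p(u,v)$ does not depend on $\phi$. It is bilinear and antisymmetric, and it vanishes if $u+v=1$. It is compatible with every homomorphism $R\to R'$ that takes a coordinate to a coordinate.
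\end{lem}

\begin{proof}
Fix a coordinate $t$ and write $z'=\dd z/\dd t$. An additive map $D$ from $R$ to a $K$-vector space such that $D(z_1z_2)=z_1^pD(z_2)+z_2^pD(z_1)$ is given by $D(z)=(z')^pD(t)$. This applies to $D(z)=z^{p-1}\dd z+\dd\bigl((\phi(z)-z^p)/p\bigr)$. With $\theta=D(t)$, $A=u'/u$ and $B=v'/v$, we obtain
\begin{equation}\label{eq theta}
\dlog u-\dd\lambda(u)=A^p\theta,\qquad\dlog v-\dd\lambda(v)=B^p\theta.
\end{equation}
For the same reason, any other lift has the form $z\mapsto\phi(z)+ph(z')^p$ with $h\in K$. It replaces $\lambda(u)$, $\lambda(v)$, $\theta$ by $\lambda(u)-hA^p$, $\lambda(v)-hB^p$, $\theta+\dd h$. The argument of $C$ in \eqref{def rho} then increases by
\begin{equation*}
\lambda(u)B^p\dd h-hA^pB^p(\theta+\dd h)+hB^p\bigl(A^p\theta+\dd\lambda(u)\bigr)=\dd\bigl(B^ph\lambda(u)-\tfrac12A^pB^ph^2\bigr),
\end{equation*}
which is killed by $C$. Functoriality follows by using the lifts with $\phi(t)=t^p$ on both rings.

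Bilinearity is clear, and $\rho_p(u,v)+\rho_p(v,u)=-C(\dd(\lambda(u)\lambda(v)))=0$. Now let $v=1-u$. If $\dd u=0$, then $A=B=0$ and \eqref{eq theta} gives $\rho_p(u,v)=0$. Otherwise choose $\phi$ with $\phi(u)=u^p$. Then $\lambda(u)=0$ and $\lambda(v)=-v^{-p}\sum_{j=1}^{p-1}u^j/j$, so that $\lambda(v)\dlog u$ is exact.
\end{proof}

\begin{lem}\label{lem poles}
Let $X$ be a smooth projective curve over $W$, let $Z$ be a finite union of disjoint sections, and let $u,v$ be units on $X\setminus Z$. The form $\rho_p(u,v)$ is regular outside $Z$. At a section $z$ of $Z$ it has at most a simple pole, with residue $\lambda(\partial_z)^{1/p}$, where $\partial_z=(u^{\ord_zv}/v^{\ord_zu})(z)$. For $c\in W^\times$, we have $\rho_p(c,v)=\lambda(c)^{1/p}\dlog v$.
\end{lem}

\begin{proof}
Take a closed point of $X$ and a section $z$ through it, belonging to $Z$ if the point lies on $Z$. Let $t$ be a local equation of $z$. The lift with $\phi(t)=t^p$ preserves the local ring, and $\lambda(t)=0$. So if $u=t^mu_0$ with $u_0$ a unit, then $\lambda(u)$ is regular at the point, with value $\lambda(u_0(z))$. The same holds for $v$. The operator $C$ preserves forms with at most a simple pole and takes the $p$-th root of the residue. This proves the first assertions. The last one follows from \eqref{def rho}, because $\lambda(c)\in\overline\F_p$.
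\end{proof}

\begin{remark}\label{rem K2}
Let $X$ be a curve over a number field and let $\xi\in K_2(X)\otimes\Q$. Writing $\xi$ as a combination of symbols defines $\rho_p(\xi)$ for almost all $p$. Two expressions differ by finitely many bilinearity and Steinberg relations, so they give the same result for almost all $p$. By Lemma \ref{lem poles}, the form $\rho_p(\xi)$ is regular for almost all $p$. In the same sense, $\rho_p$ commutes with pull-back by finite morphisms. Passing to a Galois closure, we see that it takes the transfer on $K_2$ to the trace on differentials.
\end{remark}

For a plane curve, the regulator can be read from the equation. Define an operator on $\F_p[x^{\pm1},y^{\pm1}]$ by $\kappa(\sum c_{i,j}x^iy^j)=\sum c_{pi,pj}x^iy^j$.

\begin{pro}\label{pro plane}
Let $P\in\Z[x^{\pm1},y^{\pm1}]$ be absolutely irreducible modulo $p$, and assume that $x$ is a coordinate on the curve $P=0$. Put
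\begin{equation*}
G=\frac{P(x,y)^p-P(x^p,y^p)}{p},\qquad H=y\frac{\partial P}{\partial y},\qquad\omega_P=\frac{\dd x}{xH}.
\end{equation*}
Then $\rho_p(x,y)=\kappa(G)\,\omega_P$.
\end{pro}

\begin{proof}
Choose $\phi$ with $\phi(x)=x^p$. Applying $\phi$ to the equation $P=0$ gives $\lambda(y)=-G/H^p$. Hence
\begin{equation*}
\rho_p(x,y)=H^{-1}C(G\dlog x)=H^{-1}C(GH\omega_P).
\end{equation*}
The formula of St\"ohr and Voloch \cite[Thm 1.1]{stohr-voloch}, written on the torus, says that $C(J\omega_P)=\kappa(P^{p-1}J)\,\omega_P$ for every Laurent polynomial $J$ over $\F_p$. Now $P^{p-1}H=H(x^p,y^p)+y\,\partial G/\partial y$, and $\kappa$ kills $Gy\,\partial G/\partial y=\frac12y\,\partial(G^2)/\partial y$. Therefore $\kappa(P^{p-1}GH)=H\kappa(G)$.
\end{proof}

\section{Siegel units and geodesics}\label{sec siegel}

Let $\Gamma=\Gamma_1(N)$. We use the model of $X_1(N)$ over $\Z[1/N]$ in which the cusp $\infty$ is rational and the functions defined over $\Q$ are those with rational $q$-expansion. The Atkin--Lehner map is a $\Q$-isomorphism between this model and the other usual one, and it preserves the cusps.

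For $0<a<N$ and $m\geq1$, let $\varepsilon_a(m)$ be the number of signs such that $\pm m\equiv a\pmod N$. We consider the Siegel units
\begin{equation*}
g_a=q^{\nu_a}\prod_{m\geq1}(1-q^m)^{\varepsilon_a(m)},\qquad\nu_a=\frac{a^2}{2N}-\frac a2+\frac N{12}.
\end{equation*}
The function $g_a^{12N}$ is a unit on $Y_1(N)$ over $\Z[1/N]$ \cite{kubert-lang}. For $p\nmid6N$, the form $\rho_p(g_a,g_b)$ is therefore defined by bilinearity. By Lemma \ref{lem poles}, it is a modular form of weight $2$ modulo $p$. Conversely, for $N\geq4$, every unit on $Y_1(N)_\Q$ is a constant times a product of integral powers of the $g_a$ \cite[Thm 1.2]{streng}.

Now let $N\geq2$, and fix nonzero $a,b\in\Z/N\Z$. For $n\geq1$, let
\begin{equation*}
\M_n=\Bigl\{M=\begin{pmatrix}r_1&r_2\\m_1&m_2\end{pmatrix}\in M_2(\Z):|\det M|=n,\ (m_1,m_2)\equiv(a,b)\bmod N\Bigr\}.
\end{equation*}
This set is stable under left multiplication by $\Gamma$. For $M\in\M_n$, put $x_i=r_i/m_i$, and let $L_M$ be the geodesic from $x_1$ to $x_2$ in the upper half-plane. It is a semicircle of diameter $n/|m_1m_2|$. For $\Im\tau\geq0$, set
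\begin{equation*}
\chi_M(\tau)=\begin{cases}\sgn(x_1-x_2)&\text{if }|2\tau-x_1-x_2|<|x_1-x_2|,\\0&\text{otherwise,}\end{cases}
\qquad w_n(\tau)=\sum_{M\in\M_n}\chi_M(\tau).
\end{equation*}
The sum is finite when $\Im\tau>0$.

Call $\tau$ \emph{generic} if it lies on no geodesic joining two cusps. The function $\chi_M$ increases by $1$ when one crosses $L_M$ from right to left. So for generic $\tau$ and $\tau'$, the difference $w_n(\tau')-w_n(\tau)$ is the intersection number of $\sum_ML_M$ with a path from $\tau$ to $\tau'$. This number is $\Gamma$-invariant. It follows that
\begin{equation*}
c_n(\delta)=w_n(\delta\tau)-w_n(\tau)\qquad(\delta\in\Gamma)
\end{equation*}
is independent of the generic point $\tau$, and defines a class $c_n\in H^1(Y_1(N)(\C),\Z)$.

\begin{lem}\label{lem F}
For every $\gamma\in H_1(Y_1(N)(\C),\Z)$ there is a unique form $F_\gamma\in M_2(\Gamma)$ whose $n$-th coefficient is $c_n(\gamma)$ for all $n\geq1$. We have $F_{T_\ell\gamma}=T_\ell F_\gamma$ for all primes $\ell\nmid N$, and $F_{\bar\gamma}=-F_\gamma$, where $\bar\gamma$ is the complex conjugate of $\gamma$.
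\end{lem}

\begin{proof}
Assume first that $\gcd(a,b,N)=1$. The integral matrices of determinant $n$ with first column congruent to $\binom10$ modulo $N$ form a disjoint union $\bigsqcup_i\Gamma B_i$, and $T_n=\sum_iB_i^*$. Let $A_i$ be the adjugate of $B_i$. Then $\bigsqcup_iA_i\Gamma$ is the set of matrices of determinant $n$ with bottom row congruent to $(0,1)$. Since $\M_1$ consists of one $\Gamma$-orbit of each determinant $\pm1$, we get $\M_n=\bigsqcup_iA_i\M_1$. As $L_{A_iM}=B_i^{-1}L_M$, this means that $c_n=T_nc_1$.

By the Eichler--Shimura isomorphism, $c_1$ is the class of $\Re\,\omega_G$ for some $G\in M_2(\Gamma)$. The real Hecke algebra is dual to the space of forms with real coefficients under $(T,F)\mapsto a_1(TF)$. The linear form $T\mapsto\Re\int_\gamma\omega_{TG}$ thus corresponds to the required $F_\gamma$, and this construction commutes with the Hecke operators.

In general let $d=\gcd(a,b,N)$. Dividing the bottom rows by $d$ gives $F_\gamma(\tau)=F'_{\gamma'}(d\tau)$, where $F'$ is attached to $(a/d,b/d)$ in level $N/d\geq2$, and $\gamma'$ is the image of $\gamma$ under $\tau\mapsto d\tau$. This map commutes with $T_\ell$ for $\ell\nmid N$. Finally, $\tau\mapsto-\bar\tau$ permutes the oriented geodesics $L_M$ and reverses the orientation of the half-plane, which gives the last assertion.
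\end{proof}

Let $p\nmid N$ be an odd prime. The cusps $c/p$ with $1\leq c\leq p-1$ are all equivalent under $\Gamma$. Choose $\delta_c\in\Gamma$ with $\delta_c(1/p)=c/p$, and integers $c^*$ with $cc^*\equiv1\pmod p$. We define
\begin{equation}\label{def sigma}
\sigma_p=\sum_{c=1}^{p-1}c^*\,\delta_c\in H_1(Y_1(N)(\C),\Z),
\end{equation}
where $\delta_c$ stands for the class of a path from $\tau$ to $\delta_c\tau$. Note that $\sum_cc^*\equiv0\pmod p$.

\section{The computation}

\begin{proof}[Proof of \eqref{eq real}]
For $\Re s>1$, consider the Eisenstein series
\begin{equation*}
Z_a(\tau,s)=\sum_{m\equiv a\,(N)}\ \sum_{r\in\Z}\frac{(\Im\tau)^s}{|m\tau-r|^{2s}}.
\end{equation*}
It extends meromorphically in $s$. Kronecker's second limit formula, in its form at $s=0$, gives $Z_a(\tau,s)=-2s\log|g_a(\tau)|+O(s^2)$, locally uniformly in $\tau$ together with the derivatives. Let $*$ be the Hodge star, so that $*\dd\log|h|=\darg h$ for holomorphic $h$. Then
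\begin{equation}\label{eq etas}
\eta_s:=Z_a\,{*\dd Z_b}-Z_b\,{*\dd Z_a}=4s^2\eta(g_a,g_b)+O(s^3).
\end{equation}

For $\Re s>1$, expand $\eta_s$ as an absolutely convergent sum over the matrices $M$ with bottom row congruent to $(a,b)$. With $h_i=(\Im\tau)^s|m_i\tau-r_i|^{-2s}$, the term of index $M$ is $h_1h_2\,{*\dd\log(h_2/h_1)}$. It vanishes if $\det M=0$. Otherwise put $\theta_M=\arg\frac{\tau-x_1}{\tau-x_2}\in(-\pi,\pi)$. We have $h_1h_2=|\sin\theta_M|^{2s}|\det M|^{-2s}$, whence
\begin{equation*}
\eta_s=2s\sum_{n\geq1}n^{-2s}\sum_{M\in\M_n}|\sin\theta_M|^{2s}\,\dd\theta_M.
\end{equation*}

The group $\Gamma$ is generated by its hyperbolic elements, so we may assume that $\gamma$ is a path from a generic point $\tau$ to $\delta\tau$, with $\delta$ hyperbolic. The terms in an orbit $\delta^\Z M$ add up to the integral of the single form $|\sin\theta_M|^{2s}\dd\theta_M$ along the infinite path through the points $\delta^j\tau$. The ends of this path are irrational real numbers, and at such a point $\theta_M$ tends to $\pi\chi_M$. The orbit therefore contributes $I(s)=\int_0^\pi(\sin\theta)^{2s}\dd\theta$ times the intersection number of $L_M$ with the infinite path. Summing over the orbits, we find
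\begin{equation*}
\int_\gamma\eta_s=2sI(s)\sum_{n\geq1}\frac{c_n(\gamma)}{n^{2s}}=2sI(s)L(F_\gamma,2s).
\end{equation*}
We continue this identity to $s=0$ and compare with \eqref{eq etas}. Since $I(0)=\pi$, we get $L(F_\gamma,0)=0$ and \eqref{eq real}. The constant term of $F_\gamma$ is $-L(F_\gamma,0)$, so $F_\gamma\in q\Z[[q]]$.
\end{proof}

From now on $p\nmid6N$. We say that a series in $\F_p[[q]]$ is \emph{negligible} if it has the form $\sum_{d,d'\geq1}\beta(d,d')q^{dd'}$, where $\beta$ has period $Np^2$ in each variable. For $n\geq1$, define
\begin{equation*}
V_n=\sum_{\substack{m_1,j_1,m_2,j_2\geq1\\m_1j_1+m_2j_2=pn}}\varepsilon_a(m_1)\varepsilon_b(m_2)\,t(m,j)\in\F_p.
\end{equation*}
Here $t(m,j)=0$ if $p$ divides both $j_1$ and $j_2$. Otherwise $t(m,j)$ is the unique element $t\in\F_p$ such that $(m_1,m_2)\equiv t\cdot(-j_2,j_1)\pmod p$.

\begin{lem}\label{lem qexp}
The $q$-expansion of $\rho_p(g_a,g_b)$ is the sum of $\sum_{n\geq1}V_nq^n$ and a negligible series.
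\end{lem}

\begin{proof}
By Lemma \ref{lem rho}, we may compute in $(\Z/p^2\Z)((q))$ with $\phi(q)=q^p$. We have
\begin{gather*}
\lambda(g_a)=-\sum_{m,j\geq1,\ p\nmid j}\frac{\varepsilon_a(m)}{j}q^{mj},\qquad
\dlog g_a=\Bigl(\nu_a-\sum_{m,j\geq1}\varepsilon_a(m)\,m\,q^{mj}\Bigr)\frac{\dd q}q,\\
\dlog g_b-\dd\lambda(g_b)=\Bigl(\nu_b-\sum_{m,j\geq1,\ p\mid j}\varepsilon_b(m)\,m\,q^{mj}\Bigr)\frac{\dd q}q.
\end{gather*}
The operator $C$ sends $\sum u_nq^n\,\dd q/q$ to $\sum u_{pn}q^n\,\dd q/q$. It takes the term $\nu_b\lambda(g_a)$ to the negligible series $-\nu_b\sum_{p\nmid j}\varepsilon_a(pm)j^{-1}q^{mj}$, and the term containing $\nu_a$ is similar. The remaining terms form a quadruple sum in which $\varepsilon_a(m_1)\varepsilon_b(m_2)q^{m_1j_1+m_2j_2}$ has coefficient
\begin{equation*}
\begin{cases}-m_1/j_2&\text{if }p\nmid j_2,\\m_2/j_1&\text{if }p\mid j_2\text{ and }p\nmid j_1,\\0&\text{otherwise.}\end{cases}
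\end{equation*}
When $p$ divides $m_1j_1+m_2j_2$, this coefficient is $t(m,j)$.
\end{proof}

\begin{lem}\label{lem count}
The sums $w_n(c/p)$ are finite, and $\sum_{c=1}^{p-1}c^{-1}w_n(c/p)=2V_n$ in $\F_p$.
\end{lem}

\begin{proof}
Changing the sign of a column of $M$ does not change $\chi_M$. So we may sum over all matrices of determinant $\pm n$ with $m_1,m_2\geq1$, counted with multiplicity $\varepsilon_a(m_1)\varepsilon_b(m_2)$.

The matrices with $\chi_M(c/p)=1$ are those with $x_2<c/p<x_1$. The change of variables
\begin{equation*}
j_1=cm_2-pr_2,\qquad j_2=pr_1-cm_1
\end{equation*}
identifies them with the quadruples of positive integers such that
\begin{equation*}
m_1j_1+m_2j_2=pn,\qquad(-j_2,j_1)\equiv c\,(m_1,m_2)\pmod p.
\end{equation*}
Fix a solution of the equation, and sum $c^{-1}$ over the $c\in\F_p^\times$ that satisfy the congruence. If both vectors $m$ and $j$ are nonzero modulo $p$, there is one such $c$, and $c^{-1}=t(m,j)$. If exactly one of them is zero, there is no such $c$, and $t(m,j)=0$. If both are zero, every $c$ occurs, and $\sum_cc^{-1}=0=t(m,j)$. These matrices thus contribute $V_n$. Those with $\chi_M(c/p)=-1$ contribute the same amount, by the symmetry $(r_1,r_2,c)\mapsto(-r_1,-r_2,-c)$.
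\end{proof}

It remains to account for the geodesics that end at the cusp $c/p$.

\begin{lem}\label{lem cusp}
Let $g\in\SL_2(\Z)$ satisfy $g\infty=c/p$, with $p\nmid c$. There is a negligible series $\sum b_nq^n$ such that
\begin{equation*}
w_n(gz)\equiv w_n(c/p)+b_n\pmod p
\end{equation*}
whenever $z$ is generic, $0<\Re z<1/(np)$ and $\Im z>n$.
\end{lem}

\begin{proof}
The rational number $x_0=g^{-1}\infty$ has denominator $p$. We have $\chi_M(gz)\neq0$ exactly when $g^{-1}L_M$ separates $z$ from $x_0$. If $c/p$ is not an endpoint of $L_M$, then $g^{-1}L_M$ is a semicircle of diameter at most $n$. Hence $z$ and $\infty$ are on the same side of it, and $\chi_M(gz)=\chi_M(c/p)$.

If $c/p$ is an endpoint of $L_M$, then $\chi_M(c/p)=0$. The columns of $g^{-1}M$ are $\binom d0$ and $\binom h{d'}$ in some order, with $|dd'|=n$, and $g^{-1}L_M$ is the vertical line above $h/d'\neq x_0$. So $\chi_M(gz)\neq0$ exactly when $h/d'$ lies in $(0,x_0]$ or $(x_0,0]$, according to the sign of $x_0$. The value $\chi_M(gz)=\pm1$ then depends only on the order of the columns.

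The condition $M\in\M_n$ is a congruence condition modulo $N$ on $(d,h,d')$. Fix the signs of $d$ and $d'$ and the class of $h$ modulo $N$. If $|d'|$ increases by $Np^2$, the interval allowed for $h$ grows by the length $Np^2|x_0|$, so the number of values of $h$ grows by $p^2|x_0|\in p\Z$. The contribution of these geodesics is therefore negligible.
\end{proof}

\begin{proof}[Proof of \eqref{eq finite}]
Choose $g\in\SL_2(\Z)$ with $g\infty=1/p$. For $z$ as in Lemma \ref{lem cusp}, we have
\begin{equation*}
c_n(\sigma_p)=\sum_cc^*\bigl(w_n(\delta_cgz)-w_n(gz)\bigr)\equiv\sum_cc^{-1}w_n(\delta_cgz)\pmod p.
\end{equation*}
Lemma \ref{lem cusp}, applied to each $\delta_cg$, and Lemma \ref{lem count} show that $F_{\sigma_p}-2\sum V_nq^n$ is negligible modulo $p$. By Lemma \ref{lem qexp}, the modular form $\mathcal E=\sum u_nq^n$ defined by \eqref{eq finite} is negligible.

Let $\ell\equiv1\pmod{Np^2}$ be prime. For $\ell\nmid m$ we have $u_{\ell^jm}=(j+1)u_m$. The $n$-th coefficient of $T_\ell\mathcal E$ is thus $u_{\ell n}+u_{n/\ell}=2u_n=(1+\ell)u_n$. This completes the proof of Theorem \ref{main thm}.
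\end{proof}

\section{Applications}\label{sec applications}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $\varphi:X_1(N)\to E$ be a nonconstant morphism over $\Q$. We call a prime $p$ \emph{admissible} if $p\nmid6N\deg\varphi$ and the Galois module $E[p]$ is irreducible. All but finitely many primes are admissible.

Let $H_f\subset H_1(Y_1(N)(\C),\Q)$ be the subspace on which $T_\ell=a_\ell(f)$ for all $\ell\nmid N$. It maps isomorphically onto $H_1(E(\C),\Q)$. Let $\pr_f$ be the linear form on $M_2(\Gamma)$ which takes $f$ to $1$ and vanishes on the Eisenstein series and on the cusp forms orthogonal to $f$. It is defined over $\Q$. Finally, put $\mu(\gamma)=\Omega^{-1}\Im\int_\gamma\omega_f$. If $h$ is a modular unit, then $\dlog h$ is an Eisenstein series, so
\begin{equation}\label{eq eis}
\pr_f(\dlog h)=0,\qquad\int_\gamma\dlog h=0\quad(\gamma\in H_f).
\end{equation}

\begin{lem}\label{lem integral}
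Let $p$ be admissible.
\begin{enumerate}
\item There is a prime $\ell\equiv1\pmod{Np^2}$ such that $a_\ell(f)\not\equiv1+\ell\pmod p$.
\item The linear form $\pr_f$ is $p$-integral on forms with coefficients in $\Z_{(p)}$. It therefore induces a linear form on modular forms modulo $p$.
\item The values of $\mu$ on $H_1(Y_1(N)(\C),\Z)$ are $p$-integral, and one of them is a $p$-adic unit. The numbers $[c/p]$ are $p$-integral, and $\mu(\sigma_p)\equiv S_p(E)\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, by Chebotarev's theorem, the absolute Galois group of $\Q(\mu_{Np^2})$ acts on $E[p]$ by unipotent elements. Its fixed space is nonzero and stable under $\mathrm{Gal}(\overline\Q/\Q)$, so it is all of $E[p]$. The Galois action on $E[p]$ is then abelian and preserves the two eigenlines of complex conjugation. This contradicts irreducibility.

(2) By the $q$-expansion principle \cite[\S12.3]{diamond-im}, the forms with coefficients in $\Z_{(p)}$ are the sections of $\Omega^1(\text{cusps})$ on $X_1(N)$ over $\Z_{(p)}$, and every section over $\F_p$ lifts. The endomorphism $\varphi^*\varphi_*$ of the Jacobian preserves the integral cusp forms, and $\varphi^*\varphi_*F=\deg(\varphi)\pr_f(F)f$. This settles the case of cusp forms. For general $F$ and $\ell$ as in (1), the form $(T_\ell-1-\ell)F$ is cuspidal, and its image under $\pr_f$ is $(a_\ell(f)-1-\ell)\pr_f(F)$.

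(3) The map $\varphi$ extends over $\Z_{(p)}$ and is separable modulo $p$, so $\varphi^*\omega_E$ is a $p$-adic unit times $\omega_f$. The imaginary parts of the periods of $\omega_E$ lie in $\frac12\Omega\Z$, and $\deg(\varphi)\gamma_E$ is in the image of $\varphi_*$. This gives the first assertion. We have $\mu(\delta_c)=[c/p]-[1/p]$, and in particular $\mu(\delta_{p-1})=-2[1/p]$. The rest follows from \eqref{def sigma}.
\end{proof}

\begin{pro}\label{pro f}
Let $u,v$ be units on $Y_1(N)_\Q$ whose $q$-expansions have leading coefficient $1$. There is a rational number $r=r(u,v)$ such that
\begin{equation}\label{eq f real}
\int_\gamma\eta(u,v)=2\pi r\,\mu(\gamma)L'(E,0)\qquad(\gamma\in H_f).
\end{equation}
For every admissible prime $p$, we have $r\in\Z_{(p)}$ and
\begin{equation}\label{eq f finite}
\pr_f(\rho_p(u,v))=r\,S_p(E).
\end{equation}
\end{pro}

\begin{proof}
By bilinearity, it is enough to treat $(u,v)=(g_a,g_b)$. By Lemma \ref{lem F}, the map $\gamma\mapsto\pr_f(F_\gamma)$ is a rational cohomology class which has the Hecke eigenvalues of $f$ and is odd under complex conjugation. By multiplicity one, there is $r\in\Q$ such that
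\begin{equation*}
\pr_f(F_\gamma)=2r\mu(\gamma)\qquad\text{for all }\gamma.
\end{equation*}
If $\gamma\in H_f$, then $F_\gamma$ has the eigenvalues of $f$, so $F_\gamma=2r\mu(\gamma)f$. Now \eqref{eq real} gives \eqref{eq f real}.

Let $p$ be admissible. Parts (2) and (3) of Lemma \ref{lem integral} give $r\in\Z_{(p)}$. By part (1), the form $\mathcal E$ in \eqref{eq finite} satisfies $\pr_f(\mathcal E)=0$. Hence $\pr_f(\rho_p(g_a,g_b))=r\mu(\sigma_p)=rS_p(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm weak}]
We first show that some $r(g_a,g_b)$ is nonzero. The geodesics joining $M\infty$ to $M0$, for $M\in\SL_2(\Z)$, project to the edges of a triangulation of $X_1(N)(\C)$. If an entry of the bottom row of $M$ is divisible by $N$, the edge ends at a cusp of width $1$. It is the only edge at that cusp, so it occurs in no cycle. The other edges therefore carry all of $H_1(X_1(N)(\C),\Z)$.

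Take a nonzero $\gamma\in H_f$ with $\bar\gamma=-\gamma$. By Poincar\'e duality, it has nonzero intersection number with one of these other edges, say the one with bottom row $(a,b)$ modulo $N$. The two orbits in $\M_1$ give this edge and its complex conjugate, and they contribute equally to $c_1(\gamma)$. So $F_\gamma\neq0$, and $r=r(g_a,g_b)\neq0$.

By the Manin--Drinfeld theorem, we can cancel the tame symbols of $\{g_a,g_b\}$ by adding symbols $\{c,h\}$, with $c$ constant and $h$ a modular unit (Bloch's trick, see \cite{schappacher-scholl}). After averaging over the Galois group, this gives an element $z\in K_2(X_1(N)_\Q)\otimes\Q$. By Lemma \ref{lem poles} and \eqref{eq eis}, formulas \eqref{eq f real} and \eqref{eq f finite} remain true for $z$ and almost all $p$.

Let $\alpha$ be the differential on $E$ such that $\varphi^*\alpha=r\deg(\varphi)\,\omega_f$. The operator $\varphi^*\varphi_*$ is $\deg\varphi$ times the projection to the $f$-part, and both regulators commute with $\varphi_*$ (Remark \ref{rem K2}). Hence $\eta(\varphi_*z)$ is cohomologous to $2\pi\Omega^{-1}L'(E,0)\,\Im\alpha$, and $\rho_p(\varphi_*z)=S_p(E)\alpha$ for almost all $p$. The element $\xi_E=(\omega_E/\alpha)\,\varphi_*z$ has the required properties.
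\end{proof}

\subsection{Boyd's family}

The substitution $X=-xy$, $Y=(X-1)x$ transforms $P_k=0$ into
\begin{equation}\label{eq weier}
Y^2+kXY=X(X-1)^2,
\end{equation}
and $\omega_{P_k}$ into $\pm\dd X/(2Y+kX)$. We choose the sign of $\omega_{E_k}$ so that it is a positive multiple of $\omega_{P_k}$. The point $Q_k=(1,0)$ has order $4$, and
\begin{equation}\label{eq div}
\dv(x)=(Q_k)+(2Q_k)-(-Q_k)-(0),\qquad\dv(y)=-(Q_k)+(2Q_k)+(-Q_k)-(0).
\end{equation}
Since $P_k$ is tempered, $\{x,y\}$ belongs to $K_2(E_k)\otimes\Q$.

\begin{pro}\label{pro boyd}
Let $p\nmid2k(k^2-16)$. Suppose that for some $r\in\Z_{(p)}$ we have
\begin{equation*}
\int_{\gamma_{E_k}}\eta(x,y)=2\pi rL'(E_k,0),\qquad\rho_p(x,y)=rS_p(E_k)\,\omega_{E_k}.
\end{equation*}
Then $r_k$ is rational and \eqref{eq rogers} holds.
\end{pro}

\begin{proof}
We apply Proposition \ref{pro plane} to $P_k$. The monomials $x^{\pm p}$ and $y^{\pm p}$ cancel in $G$, so $\kappa(G)$ is the constant term of $G$. As observed in \cite[\S2.5]{rogers}, this is
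\begin{equation*}
\frac{k^p-k}{p}+\sum_{n=1}^{(p-1)/2}\frac1p\binom p{2n}\binom{2n}n^2k^{p-2n}\equiv kM_p(k)\pmod p.
\end{equation*}
Thus $\rho_p(x,y)=kM_p(k)\,\omega_{P_k}$.

Next we compare the differentials. Equation \eqref{eq weier} has $\Delta=k^2(k^2-16)$ and $c_4=\Delta+16$, so it is minimal at odd primes. It is minimal at $2$ unless $2^{12}\mid\Delta$, which forces $16\mid k$ or $k\equiv4\pmod8$. In these cases $c_4/16$ is odd and $c_6/64\equiv k^2/8-1\pmod4$. By Kraus' criterion \cite{kraus}, the equation can then be reduced at $2$ if and only if $c_6/64\equiv-1\pmod4$, and only once. Hence $\omega_{P_k}=\frac12\omega_{E_k}$ if $16\mid k$, and $\omega_{P_k}=\omega_{E_k}$ otherwise.

Finally we compare the cycles. Let $\gamma$ be the path on which $x=e^{i\theta}$ with $\theta$ increasing, $2\cos\theta+k\geq2$ and $-1\leq y<0$. Jensen's formula gives $\int_\gamma\eta(x,y)=2\pi m(P_k)$. Moreover $\int_\gamma\omega_{P_k}=i\int_\gamma\dd\theta/(y-1/y)$ lies in $i\R_{>0}$.

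If $k>4$, then $\gamma$ is a simple closed curve. Its class is primitive, so it equals $\gamma_{E_k}$, and $r=r_k$. If $k<4$, let $\gamma'$ be the image of $\gamma$ under $y\mapsto1/y$. This involution changes the signs of $\eta(x,y)$ and $\omega_{P_k}$, and $\gamma-\gamma'$ is a simple closed curve. So $\gamma-\gamma'=\gamma_{E_k}$ and $r=2r_k$. In every case we obtain \eqref{eq rogers}.
\end{proof}

Together with Theorem \ref{thm weak}, this gives the following statement for arbitrary $k$.

\begin{cor}\label{cor all k}
If $\{x,y\}$ is a rational multiple of $\xi_{E_k}$, then $r_k$ is rational and \eqref{eq rogers} holds for all but finitely many $p$.
\end{cor}

Both elements lie in the integral part of $K_2(E_k)\otimes\Q$ \cite{rodriguez,schappacher-scholl}, which has dimension $1$ according to Beilinson's conjecture.

\subsection{Elliptic dilogarithms}

To obtain every prime in Theorem \ref{thm rogers}, we need to move between isogenous curves while inverting only $2$. We use an analogue of Bloch's description of the regulator by divisors \cite{bloch}. Let $p\nmid2N$. The points of $E[2^\infty]$ are disjoint sections of $E$ over $W$. A function whose divisor is supported on them can be scaled to be a unit outside these sections, and we always do so. We write $*$ for the product in the group ring $\Z[\frac12][E[2^\infty]]$, and $\beta\mapsto\beta^-$ for the involution induced by $-1$.

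\begin{lem}\label{lem dilog}
There are odd functions
\begin{equation*}
D_\infty:E[2^\infty]\to H^1(E(\C),\R),\qquad D_p:E[2^\infty]\to H^0(E_{\overline\F_p},\Omega^1),
\end{equation*}
extended to divisors by linearity, with the following properties. Let $u,v$ be functions with divisors supported on a finite set $S\subset E[2^\infty]$, and let $\beta=\dv(u)*\dv(v)^-$.
\begin{enumerate}
\item The class of $\eta(u,v)$ differs from $D_\infty(\beta)$ by a linear combination of classes $\darg h$, and $\rho_p(u,v)$ differs from $D_p(\beta)$ by a linear combination of forms $\dlog h$, where the $h$ have divisors supported on $S$.
\item If $u$ is nonconstant and $u+v=1$, then $D_\infty(\beta)=0$ and $D_p(\beta)=0$.
\item If $\psi:E\to E'$ is an isogeny whose degree is a power of $2$, then $\psi^*D(\beta')=\deg(\psi)\,D(\psi^*\beta')$ for $D=D_\infty,D_p$ and every divisor $\beta'$ on $E'[2^\infty]$.
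\end{enumerate}
\end{lem}

\begin{proof}
We treat $D_p$. The proof for $D_\infty$ is the same, with the classes $\darg h$ in place of the forms $\dlog h$.

Let $T\subset E[2^\infty]$ be a finite subgroup containing $S$. Every divisor of degree $0$ on $S$ becomes principal after multiplication by $|T|$. By Lemma \ref{lem poles}, we can subtract from $\rho_p(u,v)$ a combination of forms $\dlog h$ so as to get a regular differential $R(u,v)$. Averaging over the translations by $T$ kills each $\dlog h$ and fixes the regular differentials. So $R(u,v)$ is the average of $\rho_p(u,v)$, and in particular it is well defined. By Lemma \ref{lem poles}, it depends only on the divisors of $u$ and $v$.

We thus obtain an antisymmetric and $T$-invariant bilinear map on the augmentation ideal $I$ of $\Z[\frac12][T]$. Since $|T|$ is invertible, $I$ is generated by an idempotent, and $\beta_1\otimes\beta_2\mapsto\beta_1*\beta_2^-$ is an isomorphism from the coinvariants $(I\otimes I)_T$ onto $I$. Hence $R(u,v)=D_p(\beta)$ for a unique linear map $D_p$ on $I$. It is compatible with enlarging $T$, and antisymmetry gives $D_p(\beta^-)=-D_p(\beta)$. Setting $D_p(P)=D_p((P)-(0))$ proves (1).

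Suppose that $u+v=1$. Then $u$ takes the value $1$ at a zero of $v$, and conversely, so no scaling is needed. Now (2) follows from Lemma \ref{lem rho}, and from the exactness of $\eta(u,1-u)$ in the real case. For (3), we use the compatibility of $R$ with pull-back, the identity $\psi^*\beta_1*(\psi^*\beta_2)^-=\deg(\psi)\,\psi^*(\beta_1*\beta_2^-)$, and the fact that an odd function sums to $0$ over $\ker\psi$.
\end{proof}

\begin{definition}
A divisor $\beta\in\Z[\frac12][E[2^\infty]]$ is \emph{good} at $p$ if there is $r\in\Z_{(p)}$ such that
\begin{equation*}
D_\infty(\beta)=2\pi rL'(E,0)\,\frac{\Im\omega_E}{\Omega},\qquad D_p(\beta)=rS_p(E)\,\omega_E.
\end{equation*}
\end{definition}

The good divisors form a $\Z[\frac12]$-module which contains the divisors $(P)+(-P)$. We write $\sim$ for equality modulo the $\Z[\frac12]$-span of the latter.

\begin{lem}\label{lem good}
Let $p$ be admissible for $\varphi:X_1(N)\to E$.
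\begin{enumerate}
\item Let $\beta_1,\beta_2$ be Galois-invariant divisors of degree $0$, supported on points of $E[2^\infty]$ whose fibres under $\varphi$ consist of cusps. Then $\beta_1*\beta_2^-$ is good.
\item Let $\psi:E'\to E''$ be a $\Q$-isogeny of $2$-power degree between curves which are related to $E$ by such isogenies. A divisor $\beta$ on $E''$ is good if and only if $\psi^*\beta$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After multiplying by a power of $2$, we may write $\beta_1=\dv(u)$ and $\beta_2=\dv(v)$ with $u,v\in\Q(E)^\times$. The functions $\varphi^*u$ and $\varphi^*v$ are modular units, and we normalize their leading coefficients to be $1$. Put $\beta=\beta_1*\beta_2^-$ and $r=r(\varphi^*u,\varphi^*v)$. Proposition \ref{pro f}, Lemma \ref{lem dilog}(1) and \eqref{eq eis} give
\begin{equation*}
\int_\gamma\varphi^*D_\infty(\beta)=2\pi r\mu(\gamma)L'(E,0)\quad(\gamma\in H_f),\qquad\varphi^*D_p(\beta)=rS_p(E)\,\omega_f.
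\end{equation*}
We conclude because $H_f$ maps onto $H_1(E(\C),\Q)$ and $\varphi^*\omega_E$ is a $p$-adic unit times $\omega_f$.

(2) We have $\psi^*\omega_{E''}=c\,\omega_{E'}$ and $\psi_*\gamma_{E'}=c'\gamma_{E''}$, with integers $c,c'$ dividing $\deg\psi$. So the periods satisfy $\Omega'/\Omega''=c'/c$, and $S_p(E'')=(c'/c)S_p(E')$. It follows that
\begin{equation*}
\psi^*(\omega_{E''}/\Omega'')=c'\,\omega_{E'}/\Omega',\qquad\psi^*\bigl(S_p(E'')\,\omega_{E''}\bigr)=c'\,S_p(E')\,\omega_{E'}.
\end{equation*}
Now apply Lemma \ref{lem dilog}(3).
\end{proof}

We turn to Theorem \ref{thm rogers}. The curves $E_k$ in question have conductors $15$, $21$, $24$ and $48$. In these four isogeny classes, every cyclic isogeny has degree a power of $2$ \cite{cremona}, so $E[p]$ is irreducible for odd $p$. The modular parametrizations used below have degrees $1$, $6$, $4$ and $8$. Hence every prime $p\geq5$ not dividing $N$ is admissible, and such a prime does not divide $k(k^2-16)$.

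By \eqref{eq div}, we have $\dv(x)*\dv(y)^-\sim-8(Q_k)$. The forms $\eta(x,y)$ and $\rho_p(x,y)$ have no residues, so they are given by $-8D_\infty(Q_k)$ and $-8D_p(Q_k)$. By Proposition \ref{pro boyd}, \emph{it suffices to show that $(Q_k)$ is good}.

We will use the models
\begin{equation*}
E_k:v^2=u^3+(k^2-8)u^2+16u,\qquad E_k'=E_k/\langle2Q_k\rangle:v^2=u(u-k^2)(u-k^2+16),
\end{equation*}
and the dual isogeny $\psi_k:E'_k\to E_k$, whose kernel is generated by $K_k=(0,0)$.

\begin{remark}\label{rem image}
Suppose that $k^2-16$ is not a square and that $E'_k(\Q)$ contains $\Z/2\Z\times\Z/4\Z$. Then the $2$-primary torsion of $E_k(\Q)$ is cyclic, so $\psi_k$ maps this subgroup onto $\langle Q_k\rangle$. In particular $\psi_k^*(Q_k)$ is a sum of two rational points of order $4$.
\end{remark}

\subsection{Conductor 15}

Replacing $X$ by $X+1$ in \eqref{eq weier}, we see that $E_1$ is the curve $Y^2+XY+Y=X^3+X^2$, which is $X_1(15)$. Its four rational points are cusps. By \eqref{eq div} and Lemma \ref{lem good}(1), the divisor $(Q_1)$ is good. This proves the case $k=1$.

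Eight cusps of $X_1(15)$ are defined over $\Q(\sqrt{-3})$. They are torsion points and $\#E_1(\F_7)=8$, so they form the torsion subgroup of $E_1(\Q(\sqrt{-3}))$. This group is cyclic, because the discriminant $-15$ is not a square in $\Q(\sqrt{-3})$. Let $A$ be a generator with $2A=Q_1$. The set $\{A,5A\}$ is Galois-stable, and
\begin{equation*}
\bigl((A)+(5A)-2(0)\bigr)*\bigl((Q_1)-(0)\bigr)^-\sim2(Q_1)-2\bigl((A)+(5A)\bigr).
\end{equation*}
So $(A)+(5A)$ is good. It is the pull-back of a rational point $A'$ of order $4$ on $E'_1$, and $(A')$ is good by Lemma \ref{lem good}(2). Since $\psi_1^*(Q_1)=(A')+(A'+K_1)$, the divisor $(A'+K_1)$ is good as well. We have $K_1\neq2A'$, because $\psi_1(2A')=2Q_1\neq0$. Thus $A'$ and $K_1$ generate the torsion subgroup $\Z/2\Z\times\Z/4\Z$ of $E'_1(\Q)$, and all its points are good.

The cubics defining $E'_1$, $E_5$ and $E'_{16}$ have roots $\{-15,0,1\}$, $\{-16,-1,0\}$ and $\{0,240,256\}$, so these three curves are isomorphic over $\Q$. Hence $(Q_5)$ is good, and so is $(Q_{16})$ by Remark \ref{rem image} and Lemma \ref{lem good}(2). This proves the cases $k=5$ and $k=16$.

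For example, $p=7$ is supersingular for $E_1$. We have $[\frac17]=0$ and $[\frac27]=[\frac37]=\frac12$, so $S_7(E_1)=2$, while $M_7(1)=4$.

\subsection{Conductor 21}

The curve $X_0(21)$ has equation $y^2+xy=x^3-4x-1$. Its group of rational points is generated by $P=(5,8)$ and $R=(-2,1)$, of orders $4$ and $2$. The identification can be chosen so that the cusps are $0$, $P$, $R$ and $P+R$ \cite[\S5]{brunault}. By Lemma \ref{lem good}(1), the divisor
\begin{equation*}
\bigl((P)-(0)\bigr)*\bigl((R)-(0)\bigr)^-\sim(P+R)-(P)
\end{equation*}
is good. The points $R$, $2P+R$ and $2P$ have abscissas $-2$, $-\frac14$ and $2$. The substitution $u=4x+1$ therefore identifies $X_0(21)$ with $E'_3$, and $2P+R$ with $K_3$. By Remark \ref{rem image} we have $\psi_3(P)=\pm Q_3$, and the pull-back of this point is $(P)+(3P+R)\sim(P)-(P+R)$. So $(Q_3)$ is good.

\subsection{Conductor 24}

The cubics defining $E'_2$ and $E'_8$ have roots $\{-12,0,4\}$ and $\{0,48,64\}$. Both curves are thus isomorphic to $X_0(24):y^2=(x+2)(x-1)(x-2)$. The eight cusps of $X_0(24)$ are its rational points, and they form a group $T\cong\Z/2\Z\times\Z/4\Z$. The augmentation ideal of $\Z[\frac12][T]$ is equal to its square. By Lemma \ref{lem good}(1), every point of $T$ is good. Remark \ref{rem image} now shows that $(Q_2)$ and $(Q_8)$ are good.

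\subsection{Conductor 48}

Let $E$ be the curve $y^2=x^3+x^2+x$. We use the following three facts, established by Brunault \cite[\S5]{brunault} in his proof of Boyd's formula for $k=12$. The third one comes from his extension of Mellit's method of parallel lines \cite{mellit}.
\begin{enumerate}
\item The point $A=(i,i)$ has order $8$, and its conjugate is $3A$. There is a parametrization $\varphi:X_1(48)\to E$ of degree $8$ whose fibres above $\langle A\rangle$ consist of cusps.
\item There are points $B,C$ of orders $8,4$ with $A=B+2C$, and a $\Q$-isogeny $\psi:E\to E_{12}$ with kernel $\langle B\rangle$, such that $\psi(C)=\pm Q_{12}$.
\item The lines cutting out the following divisors are concurrent:
\begin{align*}
\beta_1&=(B)+(-B)+(0),\\
\beta_2&=(B+2C)+(B-C)+(-2B-C),\\
\beta_3&=(4B+C)+(-3B+2C)+(-B+C).
\end{align*}
\end{enumerate}

By (1) and Lemma \ref{lem good}(1), the divisor
\begin{equation*}
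\bigl((4A)-(0)\bigr)*\bigl((A)+(3A)-2(0)\bigr)^-\sim2\bigl((A)+(3A)\bigr)
\end{equation*}
is good. By (3), there are functions $u,v$ with $u+v=1$ whose divisors are $\beta_1-\beta_3$ and $\beta_2-\beta_3$. Expanding the product, we find
\begin{equation*}
\dv(u)*\dv(v)^-\sim\beta_1*\beta_2^-+\beta_2*\beta_3^-+\beta_3*\beta_1^-\sim2\sum_{j=0}^7(C+jB)-2\bigl((A)+(3A)\bigr).
\end{equation*}
This divisor is good by Lemma \ref{lem dilog}(2). Hence $\sum_j(C+jB)=\psi^*(\pm Q_{12})$ is good, and so is $(Q_{12})$. The proof of Theorem \ref{thm rogers} is complete. \qed

\end{document}
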